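\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\Un}{U_q(\widehat{\mathfrak{sl}}_n)}
\newcommand{\Utwo}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\mq}{\mathsf q}
\newcommand{\mt}{\mathsf t}
\newcommand{\bp}{\mathbf p}
\newcommand{\bb}{\mathbf b}
\newcommand{\ov}{\overline}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Orthogonalized Canonical Basis and Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
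We orthogonalize the canonical basis of the basic representation of $\Un$
explicitly, in every weight space. The resulting basis is bar invariant,
and its norms are given by a hook formula. For $n=2$ it contains the
Macdonald polynomials of Beck, Frenkel and Jing whose length is at most a
bound determined by the sector, and we show that their bar invariance and
orthogonality theorems fail beyond this bound. Within it we compute the
transition matrix of their conjecture. It is unitriangular and
nonnegative for every real $q>0$, but its entries are not all Laurent
polynomials. We also prove bar invariance and orthogonality of Macdonald
polynomials for $\Utwo$ at an arbitrary level $k$.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction.}

In the vertex realization \cite{FJ}, a basic representation of $\Utwo$ is
a sum of ``sectors'', one for each extremal weight, and each sector is a
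copy of the ring of symmetric functions. Beck, Frenkel and Jing
\cite{BFJ} used this realization to compare the canonical basis
\cite{Ka,Lu} with the Macdonald polynomials $P_\la(q^4,q^2)$. Their main
result states that these polynomials are bar invariant and orthogonal for
Kashiwara's form, so that the Gram matrix of the canonical basis factors
as
$$A(q)^tD(q)A(q)$$
with $D(q)$ diagonal. They conjectured that $A(q)$ is unitriangular with
entries in $\N[q,q^{-1}]$, and predicted a similar role for Macdonald
polynomials at higher level.

In this paper we obtain such a factorization, with $A(q)$ unitriangular,
in every weight space of the basic representation of $\Un$, for every
$n\ge2$. The intermediate basis $\{w_\pi\}$ is indexed by $n$--regular
partitions, the Chevalley generators act on it by explicit products, and
the entries of $D(q)$ are
$$D_\pi=\prod_{s\in\pi,\ n\mid h(s)}\frac{[a(s)+1]}{[a(s)]},$$
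where $a(s)$ and $h(s)$ are the arm and hook lengths. For $n=2$ the
sectors are numbered by integers $M\ge1$, and in the sector $M$ every
$P_\la$ with at most $M$ parts is one of the $w_\pi$. A restriction of
this kind is necessary. In every sector we exhibit two Macdonald
polynomials, with $M+1$ and $M+2$ parts, which are not orthogonal and
cannot be rescaled to be bar invariant. The statements of
\cite[Sections 5, 6]{BFJ} therefore need a correction, and $\{w_\pi\}$ is
the basis for which they hold on the whole module.

Several ingredients have predecessors. At $q=1$, Uglov \cite{Ug} obtained
a Gelfand--Zetlin basis of the basic module, indexed by regular
partitions, by degenerating Macdonald polynomials. Our formulas for the
generators are a degeneration of the fixed point formulas for cyclic
quiver varieties \cite{VV,Na}; we verify them directly, and compare them
with the canonical basis through the ladder monomials of \cite{LLT}. The
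determinant of the full Gram matrix, which is a graded Cartan matrix, was
known (see \cite{ASY}). That Schur functions describe part of the
canonical basis is known in other realizations \cite{BCP,CT,LM}.

Section 2 fixes notation. In Section 3 we construct the basis $\{w_\pi\}$
(Theorem \ref{main}). In Section 4 we show that its Macdonald part is
related to the canonical basis by the matrix expanding Schur functions in
the $P_\la(q^{2n},q^{2n-2})$ (Theorem \ref{schur}). In Section 5 we prove
that the $P_\la(q^4,q^{2k})$, of length bounded in terms of the sector,
give bar invariant orthogonal vectors in every irreducible integrable
highest weight $\Utwo$--module of level $k$ (Theorem \ref{levelk}). We
then return to level one to prove the identification and the
counterexample mentioned above. In Section 6 we show that Schur functions
expand nonnegatively in the $P_\la(q^4,q^2)$ for every real $q>0$
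(Theorem \ref{positive}). This was known for $q=1$ \cite{BG} and when
$q^2$ is an odd prime power \cite{He}.

Section 7 applies these results to the conjecture of \cite{BFJ}. As stated
it is false, since $A(q)$ has an entry $1/[3]$. Its triangularity holds,
and its positivity holds pointwise in $q>0$ in the rows belonging to
Macdonald polynomials; the latter fails for every $n\ge3$. We do not prove
positivity of the coefficients after clearing denominators. That statement
turns out to be equivalent to a case of an open conjecture of Haglund.

\section{Preliminary material.}

\subsection{Quantum algebras and canonical basis}
Let $\A=\Z[q,q^{-1}]$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. The algebra
$\Un$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in\Z/n)$, and $U^+$, $U^-$
are generated by the $E_i$ and the $F_i$ respectively. We write
$\alpha_i$, $h_i$, $\delta$ for the simple roots, the simple coroots and
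the null root.

Let $V(\Lambda)$ be the irreducible integrable module with highest weight
vector $v_\Lambda$. Its bar involution sends $q$ to $q^{-1}$, fixes
$v_\Lambda$ and commutes with the $E_i$ and $F_i$. We use the symmetric
bilinear form with
$$\langle v_\Lambda,v_\Lambda\rangle=1,\qquad
\langle F_ix,y\rangle=\langle x,E_iy\rangle .$$
It satisfies $\ov{\langle x,y\rangle}=\langle\bar x,\bar y\rangle$. On the
space of weight $\nu$, Kashiwara's form equals $q^{-d}\langle\ ,\ \rangle$
with $d=((\Lambda,\Lambda)-(\nu,\nu))/2$, so the two forms have the same
orthogonal vectors.

The canonical basis is a bar invariant $\A$--basis of the lattice
$V(\Lambda)_\A$ generated by the divided powers $F_i^{(r)}$. By
\cite{Ka,Lu}, in each weight space it satisfies
\begin{equation}\label{almost}
q^{-d}\langle G,G'\rangle\in\delta_{G,G'}+q^{-1}\Z[q^{-1}].
\end{equation}
In particular $\langle x,x\rangle\ne0$ for every weight vector $x\neq0$,
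also after extending scalars to $\Q(q^{1/2})$. We write $G^*$ for the
basis dual to the canonical basis under $\langle\ ,\ \rangle$.

\subsection{Partitions}
We write $\ell(\pi)$ for the length of $\pi$, $\pi'$ for its conjugate,
and $\le$ for the dominance order. The node $(j,c)$ in row $j$ and column
$c$ has \emph{residue} $c-j$ mod $n$; a node of residue $i$ is an
\emph{$i$--node}. A node $s\in\pi$ has arm $a(s)$, leg $l(s)$ and hook
length $h(s)=a(s)+l(s)+1$. A partition is \emph{regular} if no nonzero
part occurs $n$ or more times. Equivalently, $a(s)>0$ whenever
$n\mid h(s)$.

The \emph{ladders} are the level sets of $j+(n-1)c$; the nodes of a ladder
have a common residue. For regular $\pi$ define $L_\pi\in U^-$ by
$L_\emptyset=1$ and $L_\pi=F_i^{(r)}L_{\pi^-}$. Here the last ladder
meeting $\pi$ meets it in $r$ nodes of residue $i$, and $\pi^-$ is
obtained by deleting them. We use two facts from \cite[Section 6]{LLT}.
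\begin{enumerate}
\item[(L1)] Consider chains of partitions starting at $\emptyset$ in which
each factor $F_i^{(r)}$ of $L_\pi$, in turn, adds $r$ nodes of residue
$i$. Every such chain ends at some $\sigma\le\pi$, and exactly one ends at
$\pi$.
\item[(L2)] The canonical basis of $V(\Lambda_0)$ is indexed by regular
partitions, and
$L_\pi v_{\Lambda_0}\in G(\pi)+\sum_{\sigma<\pi}\A\,G(\sigma)$.
\end{enumerate}

\subsection{Macdonald polynomials}
The following facts are in \cite[Chapter VI]{Ma}. The polynomials
$P_\la(\mq,\mt)=m_\la+(\text{lower terms})$ are orthogonal for the form
$(p_\la,p_\mu)=\delta_{\la\mu}z_\la\prod_j
(1-\mq^{\la_j})/(1-\mt^{\la_j})$, and
\begin{equation}\label{macnorm}
(P_\la,P_\la)=\prod_{s\in\la}
\frac{1-\mq^{a(s)+1}\mt^{l(s)}}{1-\mq^{a(s)}\mt^{l(s)+1}}.
\end{equation}
We have $P_\la(\mq,\mt)=P_\la(\mq^{-1},\mt^{-1})$, and $P_\la\to s_\la$ as
$\mq,\mt\to0$. The automorphism
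$\omega_{\mq,\mt}:p_m\mapsto(-1)^{m-1}\frac{1-\mq^m}{1-\mt^m}p_m$ sends
$P_\la(\mq,\mt)$ to a nonzero multiple of $P_{\la'}(\mt,\mq)$. The Pieri
rule reads
\begin{equation}\label{pieri}
e_rP_\la=\sum_{S}P_{\la+1_S}
\prod_{\substack{j<j'\\ j\notin S,\ j'\in S}}
\frac{(1-u_{jj'}/\mt)(1-u_{jj'}\mt/\mq)}{(1-u_{jj'})(1-u_{jj'}/\mq)},
\qquad u_{jj'}=\mq^{\la_j-\la_{j'}}\mt^{j'-j},
\end{equation}
where $S$ runs over the sets of $r$ rows such that $\la+1_S$ is a
partition.

Define the unitriangular matrix $R$ by
$s_\mu=\sum_{\la\le\mu}R_{\la\mu}(\mq,\mt)P_\la$. The Cauchy identity and
the specialization formula \cite[VI (6.17)]{Ma} give
\begin{equation}\label{corner}
R_{(1^r),(r)}=\prod_{m=1}^{r-1}\frac{\mt^m-\mq}{1-\mq\mt^m}.
\end{equation}
For a symmetric function $f$ and commuting quantities $c_1,c_2,\dots$, we
write $f(c_m)$ or $f(c)$ for the result of substituting $c_m$ for $p_m$.
The basis dual to $\{s_\mu\}$ is
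$\{s_\mu(\frac{1-\mt^m}{1-\mq^m}p_m)\}$. By triangularity,
\begin{equation}\label{span}
\operatorname{span}\{P_\la:\ell(\la)\le M\}=
\operatorname{span}\Bigl\{s_\mu\Bigl(\frac{1-\mt^m}{1-\mq^m}p_m\Bigr):
\ell(\mu)\le M\Bigr\}.
\end{equation}

\section{Orthogonal realization of the basic representation}

\subsection{The operators}
Let $\mathcal N_i(\pi)$ be the set of addable and removable $i$--nodes of
a partition $\pi$. Put $\ep(u)=1$ if $u$ is addable and $\ep(u)=-1$ if it
is removable. These nodes lie in distinct rows and distinct columns.
Adding or removing one of them changes its sign and leaves the set
$\mathcal N_i$ and the other signs unchanged. Let $x(u)$ be the column of
$u$, and for $s\ne u$ in $\mathcal N_i(\pi)$ put
$$\gamma(s,u)=\frac{[x(u)-x(s)-\ep(u)]}{[x(u)-x(s)]}.$$
Let $f(\pi,s)$ be the product of the $\gamma(s,u)$ over the
$u\in\mathcal N_i(\pi)$ above $s$, and $e(\pi,s)$ the product over those
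below $s$.

\begin{defn}
On the $\Q(q)$--space with a basis $w_\pi$ indexed by all partitions, let
\begin{equation}\label{action}
F_iw_\pi=\sum_{\ep(s)=1}f(\pi,s)\,w_{\pi+s},\quad
E_iw_\pi=\sum_{\ep(s)=-1}e(\pi,s)\,w_{\pi-s},\quad
K_iw_\pi=q^{\sum_s\ep(s)}w_\pi,
\end{equation}
where $s$ runs over $\mathcal N_i(\pi)$.
\end{defn}

As in the usual Fock space, $w_\pi$ has weight
$\Lambda_0-\sum_{s\in\pi}\alpha_{\operatorname{res}s}$, so the relations
between the $K_i$ and the other generators hold.

It is useful to rewrite $f$ and $e$ row by row. To avoid vanishing
denominators, temporarily replace $x$ by $x(j,c)=(1-\eta)c+\eta j$, where
$q^\eta$ is an indeterminate. Each $\gamma(s,u)$ is regular at $q^\eta=1$.
For $s\in\mathcal N_i(\pi)$ and a row $j$ not containing $s$, let
$u=(j,\pi_j)$, $u'=(j,\pi_j+1)$, and
$$g_j=\begin{cases}
[x(u)-x(s)+1]/[x(u)-x(s)]&\text{if $u$ has residue $i$},\\
[x(u')-x(s)-1]/[x(u')-x(s)]&\text{if $u'$ has residue $i$},\\
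1&\text{otherwise.}\end{cases}$$
If $\pi_j=\pi_{j+1}$, the factors coming from $(j,\pi_j)$ and
$(j+1,\pi_j+1)$ cancel, because $x(j+1,c+1)=x(j,c)+1$. The remaining
factors are the $\gamma(s,u)$. Hence, for $s$ in row $j_0$, addable in the
first formula and removable in the second,
\begin{equation}\label{rows}
f(\pi,s)=\prod_{j<j_0}g_j,\qquad e(\pi,s)=\prod_{j_0<j\le J}g_j .
\end{equation}
Here $J$ is any large integer such that $(J,0)$ does not have residue $i$.

\begin{lem}\label{relations}
$[E_i,F_{i'}]=\delta_{ii'}(K_i-K_i^{-1})/(q-q^{-1})$.
\end{lem}

\begin{proof}
The coefficient of $w_\pi$ in $[E_i,F_i]w_\pi$ is
$$\sum_s\ep(s)\prod_{u\ne s}\frac{[x(s)-x(u)+\ep(u)]}{[x(s)-x(u)]}
=\Bigl[\sum_s\ep(s)\Bigr].$$
This equality is the residue theorem for
$\frac{dz}{z}\prod_u\frac{[y-x(u)+\ep(u)]}{[y-x(u)]}$, where $z=q^{2y}$.

Any other term removes an $i$--node $r$ and adds an $i'$--node $s\neq r$.
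If this can be done in one order then it can be done in the other, and we
must show
\begin{equation}\label{square}
f(\pi,s)\,e(\pi+s,r)=e(\pi,r)\,f(\pi-r,s).
\end{equation}
We use \eqref{rows} with generic $\eta$. If $r$ is below $s$, the factors
on the two sides agree one by one. Let $r$ be above $s$, and put
$d=x(r)-x(s)$. Only the contribution of the row of $r$ to $f$ and that of
the row of $s$ to $e$ can differ between the two sides.

If $i=i'$, these contributions multiply to $[d+1][d-1]/[d]^2$ on both
sides. If $i\ne i'$, let $B_+=[d-\eta]/[d+1-\eta]$ when $i'=i+1$, and
$B_+=1$ otherwise. Let $B_-=[d+\eta]/[d-1+\eta]$ when $i'=i-1$, and
$B_-=1$ otherwise. (For $n=2$ both conditions hold.) The row of $r$
contributes $B_+$ to $f(\pi,s)$ and $B_-$ to $f(\pi-r,s)$. The row of $s$
contributes $B_+$ to $e(\pi,r)$ and $B_-$ to $e(\pi+s,r)$. This proves
\eqref{square}, and we set $q^\eta=1$.
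\end{proof}

From now on $\eta=0$.

\begin{lem}\label{divided}
The span of the $w_\pi$ with $\pi$ regular is stable under the $F_i$.
Moreover
\begin{equation}\label{divpower}
F_i^{(r)}w_\pi=\sum_S\ \prod_{s\in S}\
\prod_{\substack{u\in\mathcal N_i(\pi)\setminus S\\ u\text{ above }s}}
\gamma(s,u)\ w_{\pi+S},
\end{equation}
where $S$ runs over the sets of $r$ addable $i$--nodes.
\end{lem}

\begin{proof}
Suppose that $\pi$ is regular and $\pi+s$ is not, where $s=(j,c)$. Then
$u=(j-n+1,c+1)$ is an addable node of $\pi$ with the residue of $s$, and
$\gamma(s,u)=0$. This proves the first claim.

If the nodes of $S$ are added in the order $s_1,\dots,s_r$, their mutual
factors multiply to $\prod_{a<b}[x(s_a)-x(s_b)+1]/[x(s_a)-x(s_b)]$. The
sum of this over all orders is $[r]!$, by \cite[III (1.4)]{Ma}.
\end{proof}

\subsection{The norms}
For regular $\pi$ let $D_\pi=\prod_{s\in\pi,\,n\mid h(s)}[a(s)+1]/[a(s)]$.

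\begin{lem}\label{adjoint}
If $\pi$ and $\pi+s$ are regular, then
$f(\pi,s)D_{\pi+s}=e(\pi+s,s)D_\pi$.
\end{lem}

\begin{proof}
Let $s=(j_0,c_0)$ have residue $i$. Only nodes in the column or the row of
$s$ affect $D_{\pi+s}/D_\pi$.

A node $(j,c_0)$ with $j<j_0$ has arm $\pi_j-c_0$ in both partitions. Its
hook length in $\pi$ is divisible by $n$ exactly when $(j,\pi_j)$ has
residue $i$, and its hook length in $\pi+s$ exactly when $(j,\pi_j+1)$
does. So it contributes $g_j^{-1}$, which is finite and nonzero by
regularity. By \eqref{rows} the column contributes $f(\pi,s)^{-1}$.

In the same way, a node $(j_0,c)$ with $c<c_0$ contributes
$[c_0-c-1]/[c_0-c]$ if $(\pi'_c,c)$ has residue $i$, contributes
$[c_0-c+1]/[c_0-c]$ if $(\pi'_c+1,c)$ has residue $i$, and contributes $1$
otherwise. When $\pi'_c=\pi'_{c+1}$, the first kind of factor for column
$c$ cancels the second kind for column $c+1$. What remains is the product
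of the $\gamma(s,u)$ over the $u\in\mathcal N_i(\pi)$ below $s$, which is
$e(\pi+s,s)$.
\end{proof}

\begin{thm}\label{main}
Let $n\ge2$. The module $V(\Lambda_0)$ has a basis $\{w_\pi\}$, indexed by
regular partitions, on which $\Un$ acts by \eqref{action}. It has the
following properties.
\begin{enumerate}
\item $\ov{w_\pi}=w_\pi$.
\item $\langle w_\pi,w_\sigma\rangle=\delta_{\pi\sigma}D_\pi$.
\item $G(\pi)=\sum_{\sigma\le\pi}A_{\sigma\pi}w_\sigma$ with
$A_{\pi\pi}=1$. The entries of $A$ are bar invariant and have no poles at
real $q>0$, and $A$ tends to the identity as $q\to\infty$.
\end{enumerate}
Consequently the Gram matrix of the canonical basis is $A^tDA$, where
$D=\operatorname{diag}(D_\pi)$, and
\begin{equation}\label{dualexp}
D_\sigma^{-1}w_\sigma=\sum_{\pi\ge\sigma}A_{\sigma\pi}G^*(\pi).
\end{equation}
\end{thm}

\begin{proof}
Let $W$ be spanned by the monomials in the $F_i$ applied to $w_\emptyset$.
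By Lemma \ref{relations} it is stable under the $E_i$, and by Lemma
\ref{divided} it lies in the span of the regular $w_\pi$. We claim that
for regular $\pi$
\begin{equation}\label{ladder}
L_\pi w_\emptyset\in w_\pi+\textstyle\sum_{\sigma<\pi}\Q(q)\,w_\sigma .
\end{equation}
By regularity, the last ladder meets $\pi$ in nodes
$(j_0+(n-1)m,\,c_0-m)$, $0\le m<r$, with $1\le j_0\le n-1$. Let $i$ be
their residue. No later ladder meets $\pi$. Hence, down to the row of the
lowest of these nodes, they are the only removable nodes of $\pi$, and the
addable nodes have residue $i+j_0$ or $i-1$. They are therefore the $r$
highest elements of $\mathcal N_i(\pi)=\mathcal N_i(\pi^-)$, and by
\eqref{divpower} the coefficient of $w_\pi$ in $F_i^{(r)}w_{\pi^-}$ is
$1$. Now \eqref{ladder} follows from (L1).

Thus the regular $w_\pi$ form a basis of $W$. By Lemma \ref{adjoint},
$E_i$ and $F_i$ are adjoint for the nondegenerate form on $W$ defined by
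(2). So $W$ is the irreducible module of highest weight $\Lambda_0$ for
the algebra presented without the Serre relations. That module is
$V(\Lambda_0)$. This proves the first assertion and (2).

The matrix coefficients of the $F_i$ are bar invariant, so the semilinear
map fixing every $w_\pi$ is the bar involution. This proves (1), and with
it the bar invariance of $A$. Unitriangularity follows from \eqref{ladder}
and (L2). These also show that the entries of $A$ lie in the ring
generated by $\A$ and the $1/[m]$, so they have no positive real poles.
Finally, $q^{-d}A^tDA$ tends to the identity by \eqref{almost}, and the
triangular factorization of a symmetric matrix is continuous at the
identity. Hence $A$ tends to the identity.
\end{proof}

Thus $\{w_\pi\}$ is the Gram--Schmidt orthogonalization of the canonical
basis along any total order refining dominance, and each leading principal
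minor of the Gram matrix is a product of the $D_\pi$. For example, when
$n=2$,
$$G(3,1)=w_{(3,1)},\quad G(4)=w_{(4)}+\frac{[2]}{[3]}w_{(3,1)},\quad
D_{(3,1)}=[3],\quad D_{(4)}=\frac{[2][4]}{[3]}.$$
The other modules $V(\Lambda_i)$ are obtained by shifting all residues.

\section{Macdonald polynomials and the transition matrix}

Fix $M\ge1$. Let $\kappa=\kappa_M=(n-1)\cdot(M-1,\dots,1,0)$, and for
$\ell(\la)\le M$ put $\hat\la=\kappa+n\la$. The numbers
$\hat\la_j+M-j$ $(1\le j\le M)$ are $n$ times the numbers $\la_j+M-j$.
This has two consequences.

First, $\kappa$ is an $n$--core, and the $\hat\la$ are exactly the
partitions with core $\kappa$ and at most $M$ rows. The weight $\xi$ of
$w_\kappa$ is extremal, and $w_\kappa=G(\kappa)$. We call
$\bigoplus_rV(\Lambda_0)_{\xi-r\delta}$ the \emph{sector} $M$. It is
spanned by the $w_\pi$ with core $\kappa$. For $n=2$ every core is some
$\kappa_M$, so these are all the sectors.

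Second, the hooks of $\hat\la$ of length divisible by $n$ correspond to
the hooks of $\la$, with the same leg and $n$ times the length. Hence
\begin{equation}\label{Dhat}
D_{\hat\la}=\prod_{s\in\la}
\frac{[na(s)+(n-1)l(s)+n]}{[na(s)+(n-1)l(s)+n-1]}.
\end{equation}

\begin{defn}
Let $\pr$ be the linear map on the sector $M$ that sends $w_{\hat\la}$ to
$P_\la(x_1,\dots,x_M;q^{2n},q^{2n-2})$ and kills $w_\pi$ when
$\ell(\pi)>M$. With $i=1-M$ mod $n$, let
$\Theta_r=F_{i+n-1}^{(r)}\cdots F_{i+1}^{(r)}F_i^{(r)}$.
\end{defn}

\begin{lem}\label{theta}
$\pr\circ\,\Theta_r=e_r\cdot\pr$.
\end{lem}

\begin{proof}
The kernel of $\pr$ is stable under $\Theta_r$. We compute
$\Theta_rw_{\hat\la}$ by \eqref{divpower}, discarding partitions with more
than $M$ rows. Each of the first $M$ rows of $\hat\la$ has an addable
$i$--node. The factor $F_i^{(r)}$ chooses a set $S$ of $r$ rows, and the
residues force each later factor to use the same rows. This can be
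completed exactly when $\la+1_S$ is a partition.

Let $j<j'$ with $j\notin S$ and $j'\in S$, and put
$d=\hat\la_j-\hat\la_{j'}$. The addable $i$--node of row $j$ gives the
factor $[d-1]/[d]$ at the first step. The removable $(i-1)$--node of row
$j$ gives $[d-n+1]/[d-n]$ at the last step. There are no other factors.
Since $u_{jj'}=q^{2d}$, this is \eqref{pieri}.
\end{proof}

\begin{thm}\label{schur}
We have $\pr G(\hat\mu)=s_\mu(x_1,\dots,x_M)$, and $\pr G(\pi)=0$ if
$\ell(\pi)>M$. Equivalently,
$$A_{\hat\la\hat\mu}=R_{\la\mu}(q^{2n},q^{2n-2}),$$
and the other entries in row $\hat\la$ of $A$ vanish.
\end{thm}

\begin{proof}
If $\sigma\le\pi$ then $\ell(\sigma)\ge\ell(\pi)$, which gives the
vanishing. The function $s_\mu$ is an integer combination of products of
the $e_r$. By Lemma \ref{theta} it is the image of a bar invariant vector
of $V(\Lambda_0)_\A$. Thus $s_\mu=\sum_\nu c_\nu\pr G(\hat\nu)$ with bar
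invariant $c_\nu\in\A$. As $q\to\infty$, the matrix $A$ tends to the
identity and $P_\nu$ tends to $s_\nu$. Hence $\pr G(\hat\nu)\to s_\nu$,
and $c_\nu\to\delta_{\mu\nu}$. A bar invariant Laurent polynomial with a
finite limit at infinity is constant, so $c_\nu=\delta_{\mu\nu}$.
\end{proof}

\section{Bar invariance and orthogonality at level $k$}

\subsection{Loop--like generators}
In this section $n=2$ and the scalars are $\Q(q^{1/2})$. We use the
generators $x_m^\pm,a_m,K,C^{1/2}$ normalized as in
\cite[Section 3]{BFJ}. Thus $E_1=x_0^+$, $F_1=x_0^-$, $E_0=x_1^-K^{-1}$,
$F_0=Kx_{-1}^+$, and
\begin{gather*}
[a_m,a_l]=\delta_{m,-l}\frac{m}{[2m]}\frac{C^m-C^{-m}}{q-q^{-1}},\qquad
[a_l,x_m^\pm]=\pm C^{\mp|l|/2}x^\pm_{m+l},\\
1+(q-q^{-1})K^{-1}\sum_{m\ge1}C^{m/2}[x_0^+,x_m^-]u^m
=\exp\Bigl((q-q^{-1})\sum_{m\ge1}\frac{[2m]}{m}a_mu^m\Bigr).
\end{gather*}
The anti--involution $\Omega$ that exchanges $E_i$ with $F_i$ and inverts
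$q^{1/2}$, $K$, $C^{1/2}$ sends $x_m^\pm$ to $x^\mp_{-m}$ and $a_m$ to
$a_{-m}$. On $V(\Lambda)$ we have
\begin{equation}\label{herm}
\langle\ov{ux},y\rangle=\langle\bar x,\Omega(u)y\rangle .
\end{equation}

Fix $i\in\{0,1\}$ and let $i'=1-i$. Define $\bb_m$ $(m\ge1)$ and $y_m$
$(m\in\Z)$ by
\begin{align*}
\bb_m&=C^{-m/2}(q^m+q^{-m})a_m,& y_m&=x_m^+&&\text{if }i=1,\\
\bb_m&=-q^{-2m}C^{-m/2}(q^m+q^{-m})a_m,& y_m&=x_{m+1}^-&&\text{if }i=0,
\end{align*}
and put $\bp_m=\Omega(\bb_m)$. The weight of $y_m$ is $\alpha_i+m\delta$.
Let $I$ be the left ideal of $U^+$ generated by the monomials containing
more factors $E_i$ than $E_{i'}$. It is bar stable.

By the PBW theorem \cite{Da,Be}, $U^+$ is the product, in this order or
the reverse, of three subalgebras. They are generated respectively by the
$x_m^-K^{-1}$ $(m\ge1)$, by the $\bb_m$, and by the $C^{-m}x_m^+$
$(m\ge0)$. Hence a weight vector killed by all $y_m$ with $m\ge0$ is
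killed by $I$, and every element of $U^+$ of weight $r\delta$ is congruent
modulo $I$ to a polynomial in the $\bb_m$. The next lemma is the Garland
type identity of Chari and Pressley \cite{CP}; we include a proof to fix
the normalization.

\begin{lem}\label{garland}
$E_i^{(r)}E_{i'}^{(r)}\equiv e_r(\bb)\pmod I$.
\end{lem}

\begin{proof}
The left side is congruent to $g(\bb)$ for some symmetric function $g$ of
degree $r$. In the two dimensional module $V_z$, with $E_1v_-=v_+$ and
$E_0v_+=zv_-$, the relations give $x_m^-v_+=(qz)^mv_-$. So the series
displayed above acts on $v_+$ by $(1-q^{-1}zu)/(1-qzu)$ and on $v_-$ by
$(1-q^3zu)/(1-qzu)$. Take $v=v_+$ if $i=1$ and $v=v_-$ if $i=0$. Then
$\bb_mv=z^mv$.

Eigenvalues of $a_m$ add on a tensor product of such extreme vectors
\cite{CP,JM}. Hence $g(\bb)$ acts on
$v^{\otimes r}\in V_{z_1}\otimes\dots\otimes V_{z_r}$ by the value of $g$
at $z_1,\dots,z_r$. This vector is killed by $I$, and
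$E_i^{(r)}E_{i'}^{(r)}$ multiplies it by $z_1\cdots z_r$. So $g=e_r$.
\end{proof}

\subsection{Macdonald polynomials at level $k$}
Put $P_\la^{(k)}=P_\la\bigl(\frac{[m]}{[km]}p_m;q^4,q^{2k}\bigr)$. Its
coefficients in the power sums are bar invariant. By \eqref{span}, the
$P^{(k)}_\la$ with $\ell(\la)\le M$ span the same space $\mathcal S_M$ as
the functions
$$s_\mu^*=s_\mu\bigl(p_m/(q^m+q^{-m})\bigr),\qquad\ell(\mu)\le M.$$

\begin{thm}\label{levelk}
Let $\Lambda$ be dominant of level $k\ge1$, and let $v\in V(\Lambda)$ be
the canonical basis vector of an extremal weight $\xi$. Choose $i$ with
$\xi(h_i)\ge0$, and let $M=\lfloor\xi(h_i)/k\rfloor$. If $\ell(\la)\le M$,
then $P_\la^{(k)}(\bp)v$ is bar invariant, and for every partition $\mu$
$$\bigl\langle P_\la^{(k)}(\bp)v,P_\mu^{(k)}(\bp)v\bigr\rangle=
\delta_{\la\mu}\prod_{s\in\la}
\frac{[2a(s)+kl(s)+2]}{[2a(s)+kl(s)+k]}.$$
\end{thm}

\begin{proof}
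Write $V=V(\Lambda)$, and let $V^I$ be the space of vectors killed by $I$.
Both $V^I$ and $V'=\Omega(I)V$ are bar stable. They are orthogonal by
\eqref{herm}, so $V^I\cap V'=0$.

We first show that $f(\bp)v\in V^I$ for $f\in\mathcal S_M$. For $m\ge-M$
we have $(\xi,\alpha_i+m\delta)\ge0$. Then $\xi+\alpha_i+m\delta$ has
larger square length than $\Lambda$, so it is not a weight of $V$, and
$y_mv=0$. The relations give
$[y_m,\bp_l]=-(q^l+q^{-l})c^ly_{m-l}$, where $c=1$ if $i=1$ and
$c=q^{k+2}$ if $i=0$. Therefore
$$y_m\,s_\mu^*(\bp)v=\sum_{d=0}^{\ell(\mu)}(-c)^d
s^*_{\mu/(1^d)}(\bp)\,y_{m-d}v,$$
with the same notation for skew Schur functions. This vanishes for $m\ge0$
and $\ell(\mu)\le M$.

Next, $V'$ is stable under the elements of $U^-$ of weight $-r\delta$.
Applying $\Omega$ to Lemma \ref{garland}, we get
\begin{equation}\label{congr}
(e_{r_1}\cdots e_{r_l})(\bp)\,v\equiv
\Theta_{r_1}\cdots\Theta_{r_l}v\pmod{V'},\qquad
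\Theta_r=F_{i'}^{(r)}F_i^{(r)}.
\end{equation}
The right side is bar invariant. So $\ov{f(\bp)v}-\bar f(\bp)v\in V'$ for
every $f$, where $\bar f$ is obtained by conjugating the coefficients. For
$f\in\mathcal S_M$ this difference also lies in $V^I$, so it is zero. This
proves the bar invariance.

We have $\langle v,v\rangle=1$. By \eqref{herm}, for all $f$ and $g$,
\begin{equation}\label{sesq}
\langle\ov{\bar f(\bp)v},g(\bp)v\rangle=\langle v,f(\bb)g(\bp)v\rangle,
\end{equation}
and for $f\in\mathcal S_M$ the left side is
$\langle f(\bp)v,g(\bp)v\rangle$. Now $\bb_mv=0$, and
$$\frac{[m]^2}{[km]^2}\,[\bb_m,\bp_m]=m\frac{[2m]}{[km]}
=q^{(k-2)m}\,m\,\frac{1-q^{4m}}{1-q^{2km}}.$$
So, in the variables $\frac{[m]}{[km]}p_m$ and in degree $r$, the right
side of \eqref{sesq} is $q^{(k-2)r}$ times Macdonald's form with
parameters $(q^4,q^{2k})$. The formula follows from \eqref{macnorm}.
\end{proof}

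Under $\omega_{q^4,q^{2k}}$ the parameters become
$(\mq,\mt)=(q^{2k},q^4)$. They satisfy $\mq^2=\mt^k$, the relation
predicted in \cite{BFJ}.

\subsection{Level one}
Consider the sector $M$ of $V(\Lambda_0)$, with $v=w_\kappa$ and $i=1-M$
mod $2$, so that $\xi(h_i)=M$. Write $P_\la=P_\la^{(1)}$. The element
$\bp_m/(q^m+q^{-m})$ acts as $q^{m/2}a_{-m}$ if $i=1$ and as
$-q^{5m/2}a_{-m}$ if $i=0$. By duality, the vectors $P_\la(\bp)v$ agree up
to scalars with the Macdonald polynomials of \cite{BFJ}, which are
labelled there by $\la'$. The same arguments apply to $V(\Lambda_1)$ after
shifting residues.

\begin{thm}\label{identify}
If $\ell(\la)\le M$, then
$$w_{\hat\la}=P_\la(\bp)v,\qquad G^*(\hat\la)=s^*_\la(\bp)v.$$
If $|\la|\le M$, then also $G(\hat\la)=s_\la(\bp)v$.
\end{thm}

\begin{proof}
Read from the right, each row of $\hat\la$ has residues $i',i,i',\dots$.
One therefore cannot remove more $i$--nodes than $i'$--nodes from
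$\hat\la$, and $w_{\hat\la}\in V^I$. So $\pr$ kills the part of $V'$ in
this sector. By \eqref{congr} and Lemma \ref{theta}, $\pr(f(\bp)v)$ is the
restriction of $f$ to $M$ variables.

It follows that $P_\la(\bp)v=w_{\hat\la}+u$ with $u\in\ker\pr$, and $u$ is
orthogonal to $w_{\hat\la}$. By Theorem \ref{levelk} and \eqref{Dhat},
$P_\la(\bp)v$ and $w_{\hat\la}$ have the same norm. Hence
$\langle u,u\rangle=0$ and $u=0$.

Now $s_\la^*(\bp)v$ is orthogonal to $\ker\pr$. By Theorem \ref{schur},
this kernel contains the $G(\pi)$ with $\ell(\pi)>M$ and the differences
$G(\hat\mu)-s_\mu(\bp)v$. By \eqref{sesq},
$\langle s^*_\la(\bp)v,s_\mu(\bp)v\rangle=\delta_{\la\mu}$. This
identifies $G^*(\hat\la)$. Finally, the dimension of the sector in degree
$r$ is the number of partitions of $r$ \cite{FJ}, so $\ker\pr$ is zero in
degrees $r\le M$.
\end{proof}

The bound on the length cannot be raised in any sector.

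\begin{prop}\label{sharp}
Let $x=P_{(1^{M+2})}(\bp)v$ and $y=P_{(2,1^M)}(\bp)v$. Then
$\langle x,y\rangle\ne0$, and neither $x$ nor $y$ is a scalar multiple of
a bar invariant vector.
\end{prop}

\begin{proof}
Let $\tilde\kappa=\kappa_{M+2}$ and $\tilde v=w_{\tilde\kappa}$, so that
$F_{i'}\tilde v=0$. The commutator $[\bp_1,F_i]$ acts as a nonzero
multiple of $x^-_{-1}$ if $i=1$, and of $Kx^+_{-2}$ if $i=0$. By the
vertex operator formulas \cite{FJ}, \cite[Section 3.2]{BFJ}, the
corresponding current sends $\tilde v$ to a monomial in $z$ times
$\exp(-\sum_m\bp_m(cz)^m/m)\,v$, with $c=1$ or $q^{-3}$. Comparing
weights, $[\bp_1,F_i]\tilde v$ is a nonzero multiple of
$e_{M+2}(\bp)v=x$.

On the other hand, the relation for $[x_0^+,x_1^-]$ gives
$\bp_1=F_{i'}F_i-q^{\mp2}F_iF_{i'}$, with the upper sign for $i=1$. Hence
$$[\bp_1,F_i]\tilde v=[2]\bigl(F_{i'}F_i^{(2)}\tilde v
-q^{\mp1}F_iF_{i'}F_i\tilde v\bigr).$$
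The two monomials on the right are bar invariant. They are linearly
independent, since the first involves $w_{\tilde\kappa+(2,1)}$ and only
the second involves $w_{\tilde\kappa+(3)}$. So $\bar x$ is not
proportional to $x$.

By Theorem \ref{levelk}, the plane spanned by $x$ and $y$ is the
orthogonal complement, in its weight space, of the $P_\la(\bp)v$ with
$\ell(\la)\le M$. It is therefore bar stable. By \eqref{sesq},
$\langle\bar x,y\rangle=\langle\bar y,x\rangle=0$. If
$\langle x,y\rangle$ were zero, then $x$ and $\bar x$ would both lie on
the line orthogonal to $y$, which is impossible. Since
$\langle\bar y,x\rangle=0\neq\langle y,x\rangle$, the vector $\bar y$ is
not proportional to $y$.
\end{proof}

Thus the bar invariance and orthogonality asserted for all partitions in
\cite[Sections 5, 6]{BFJ} do not hold. Nor does the independence of the
sector asserted in \cite[Section 8]{BFJ}: the vector $e_3(\bp)v$ is
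canonical for $M=3$, and no multiple of it is canonical for $M=1$.

\section{Positivity of the transition matrix}

We now express $R_{\la\mu}(q^4,q^2)$ as a squared norm, up to a positive
factor. The argument deforms the Gelfand pair used in \cite{BG}. The Hecke
algebra module involved is of the kind studied in \cite{RV}, and the
tensors $\zeta_a$ below come from the solutions of the reflection equation
used by Noumi \cite{No}.

\subsection{Spherical vectors}
Let $q>0$ be a transcendental real number. Let $H_m$ be the real Hecke
algebra of $S_m$, with $(T_j-q)(T_j+q^{-1})=0$. It is split semisimple,
with simple modules $S^\nu$ and central idempotents $z_\nu$, and $T_j$
acts on $S^{(m)}$ by $q$. Each $S^\nu$ has an inner product $(\ ,\ )$ for
which the $T_j$ are symmetric (Young's orthogonal form). We write $*$ for
the anti--involution fixing the $T_j$.

\begin{defn}
A vector $\phi$ of an $H_{2r}$--module is \emph{spherical} if
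$$T_{2j-1}\phi=q\phi\quad(1\le j\le r),\qquad
(T_{2j-1}-T_{2j+1})T_{2j}\phi=0\quad(1\le j<r).$$
\end{defn}

At $q=1$ these equations say that $\phi$ is fixed by the hyperoctahedral
group. Its fixed space in $S^\nu$ is a line if $\nu=2\la$ for a partition
$\la$ of $r$, and is zero otherwise \cite[VII (2.4)]{Ma}. The solution
space for generic $q$ cannot be larger. Let $\phi_\la\in S^{2\la}$ be a
spherical unit vector if there is one, and $0$ otherwise.

Regard $H_r$ as the subalgebra generated by $T_1,\dots,T_{r-1}$. Let
$X=T_u$, where $u(2j-1)=j$ and $u(2j)=r+j$. Let $\Delta$, $\Delta'$,
$\Delta''$ be the elements $T_w$ for the longest permutations $w$ of all
$2r$ letters, of the first $r$, and of the last $r$.

\begin{lem}\label{sumsq}
$(\phi_\la,X^{-1}z_\mu X\phi_\la)\ge0$ for all partitions $\la,\mu$ of
$r$.
\end{lem}

\begin{proof}
Assume $\phi=\phi_\la\ne0$, and put $\psi=X\phi$. For $1\le j<r$ we can
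write $X=T_{u'}T_{2j}$, where $u'$ sends $2j-1,2j,2j+1,2j+2$ to
$j,j+1,r+j,r+j+1$. Then $T_jT_{u'}=T_{u'}T_{2j-1}$ and
$T_{r+j}T_{u'}=T_{u'}T_{2j+1}$. Hence $T_j\psi=T_{r+j}\psi$, and therefore
$\Delta'\psi=\Delta''\psi$.

Since $\Delta T_j=T_{2r-j}\Delta$, the vector $\Delta\phi$ is spherical,
so it is a multiple of $\phi$. As $\Delta^2$ acts on $S^{2\la}$ by an even
power of $q$, we have $\Delta\phi=\pm q^N\phi$ for an integer $N$. To find
the sign, rescale $\phi$ so that it lies in the Specht lattice over
$\Q[q,q^{-1}]$ and is nonzero at $q=1$. The longest permutation belongs to
the hyperoctahedral group, so the sign is $+$.

We have $\Delta=X^*\Delta'\Delta''X\,T_1T_3\cdots T_{2r-1}$. Indeed, the
underlying permutations agree, and the lengths of the factors add up to
$4\binom r2+r=\binom{2r}2$. It follows that
$(X^*)^{-1}\phi=q^{r-N}\Delta'^2\psi$, and so
$$(\phi,X^{-1}z_\mu X\phi)=q^{r-N}(\Delta'^2\psi,z_\mu\psi)
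=q^{r-N}\|z_\mu\Delta'\psi\|^2.\qedhere$$
\end{proof}

\subsection{Two tensor representations}
Let $W$ have an orthonormal basis $\mathsf e_a$, and let $T_j$ act on
factors $j,j+1$ of a tensor power of $W$ by the symmetric operator
$$T(\mathsf e_a\otimes\mathsf e_b)=\begin{cases}
\mathsf e_b\otimes\mathsf e_a&a<b,\\
\tau\,\mathsf e_a\otimes\mathsf e_a&a=b,\\
\mathsf e_b\otimes\mathsf e_a+(q-q^{-1})\,\mathsf e_a\otimes\mathsf e_b&a>b.
\end{cases}$$
We use two cases. In each, $W=W_1\oplus\dots\oplus W_r$, and we specify a
vector $\zeta_a\in W_a\otimes W_a$ and an operator $\rho_a$ on $W_a$,
extended by zero to $W$.
\begin{enumerate}
\item[(I)] $\tau=q$, \ $W_a=\R\mathsf e_a$, \
$\zeta_a=\mathsf e_a\otimes\mathsf e_a$, \ $\rho_a=1$.
\item[(II)] $\tau=-q^{-1}$, \
$W_a=\R\mathsf e_{2a-1}\oplus\R\mathsf e_{2a}$, \
$\zeta_a=\mathsf e_{2a-1}\otimes\mathsf e_{2a}
+q\,\mathsf e_{2a}\otimes\mathsf e_{2a-1}$, \
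$\rho_a=\operatorname{diag}(1,q^2)$.
\end{enumerate}
The multiplicity of $S^\nu$ in the weight space of content $\beta$ is the
Kostka number $K_{\nu\beta}$ in case (I), and $K_{\nu'\beta}$ in case
(II). A direct calculation gives $T\zeta_a=q\zeta_a$ and
\begin{equation}\label{slide}
T_2^{\pm1}T_1^{\pm1}(y\otimes\zeta_a)=c^{\pm1}\zeta_a\otimes y
\qquad(y\in W_a),
\end{equation}
with $c=q^2$ in case (I) and $c=-q^{-1}$ in case (II).

\begin{lem}\label{trace}
In both cases $\phi(x)=(\sum_ax_a\zeta_a)^{\otimes r}$ is spherical. With
$\mathbf 1=(1,\dots,1)$ and $h\in H_r$,
$$\bigl(\phi(\mathbf 1),X^{-1}hX\phi(x)\bigr)=
\tr_{W^{\otimes r}}\bigl(h\,(\textstyle\sum_ax_a\rho_a)^{\otimes r}\bigr).$$
\end{lem}

\begin{proof}
It is enough to check sphericity for $r=2$. By \eqref{slide}, both
$T_1T_2$ and $T_3T_2$ send $\zeta_a\otimes\zeta_a$ to $c$ times the tensor
with $\zeta_a$ in positions $1,4$ and in positions $2,3$. For $a<b$ we
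have $T_2^{-1}(\zeta_b\otimes\zeta_a)=T_1T_3T_2(\zeta_a\otimes\zeta_b)$.
Since $T_2-T_2^{-1}$ is a scalar and $T_1-T_3$ kills
$\zeta_b\otimes\zeta_a$,
$$(T_1-T_3)T_2(\zeta_a\otimes\zeta_b+\zeta_b\otimes\zeta_a)
=(T_1-T_3)(1+T_1T_3)T_2(\zeta_a\otimes\zeta_b).$$
This is zero, because $(T_1-T_3)(1+T_1T_3)=0$.

For a word $\mathbf a$ of length $r$ put
$\zeta_{\mathbf a}=\zeta_{a_1}\otimes\dots\otimes\zeta_{a_r}$. We compute
\begin{equation}\label{pairing}
\bigl((X^*)^{-1}\zeta_{\mathbf a'},\,hX\zeta_{\mathbf a}\bigr).
\end{equation}
It vanishes unless $\mathbf a'$ is a rearrangement of $\mathbf a$, which
we assume. Say that a vector of $W_a$ has label $a$. Let $T^\circ$ be $T$
on each $W_a\otimes W_a$, and the flip on $W_a\otimes W_b$ for $a\ne b$.
It is symmetric and invertible, and it satisfies the braid relations. We
mark by $\circ$ the braids evaluated on $T^\circ$.

Each crossing of the braid $X$ has on its left a strand starting at an
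even position, and on its right a strand starting at an odd position. At
such a crossing, $T^\circ$ preserves the sum of the labels on the odd
strands, $T-T^\circ$ strictly raises it, and $T^{-1}-(T^\circ)^{-1}$
strictly lowers it. The element $(X^*)^{-1}$ is the same word as $X$, in
the $T_j^{-1}$. The sum in question is the same for $\zeta_{\mathbf a}$
and $\zeta_{\mathbf a'}$, and $h$ preserves it. So we may replace $X$ by
$X^\circ$ in \eqref{pairing}.

Since $\Delta''^\circ$ commutes with $h$, we may further replace $X^\circ$
by $Y^\circ$, where $Y=\Delta''X$. The braid $Y$ carries the second strand
of the first pair across all later pairs, then does the same for the
second pair, and so on. By \eqref{slide},
$$Y^\circ\zeta_{\mathbf a}=c^{m}\hat\zeta_{\mathbf a},\qquad
(Y^{\circ*})^{-1}\zeta_{\mathbf a'}=c^{-m}\hat\zeta_{\mathbf a'}.$$
Here $m$ is the number of pairs of equal letters in $\mathbf a$, and
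$\hat\zeta_{\mathbf a}$ has $\zeta_{a_j}$ in positions $j$ and $2r+1-j$.
Contracting the last $r$ factors shows that \eqref{pairing} equals
$\delta_{\mathbf a\mathbf a'}
\tr(h\,\rho_{a_1}\otimes\dots\otimes\rho_{a_r})$. Summing over the words
proves the lemma.
\end{proof}

\begin{thm}\label{positive}
For all partitions $\la,\mu$, the rational function $R_{\la\mu}(q^4,q^2)$
is nonnegative at every real $q>0$.
\end{thm}

\begin{proof}
By Theorems \ref{main} and \ref{schur} it has no poles for $q>0$, so we
may take $q$ transcendental. Let $|\la|=|\mu|=r$, and put
$$C_{\la\mu}=(\phi_\la,X^{-1}z_\mu X\phi_\la)/\dim S^\mu.$$
By Lemma \ref{sumsq}, $C_{\la\mu}\ge0$. Denote the polynomial
$(\phi(\mathbf 1),z_{2\la}\phi(x))$ by $\Phi_\la(x)$ in case (I), and by
$\Psi_\la(x)$ in case (II).

In the orthogonal decomposition
$W^{\otimes2r}=\bigoplus_\nu S^\nu\otimes M_\nu$, a spherical vector has
the form $\sum_\la\phi_\la\otimes m_\la$. So Lemma \ref{trace} with
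$h=z_\mu$ gives
\begin{align*}
s_\mu(x_1,\dots,x_r)&=\sum_\la C_{\la\mu}\Phi_\la(x),\\
s_{\mu'}(x_1,q^2x_1,\dots,x_r,q^2x_r)&=\sum_\la C_{\la\mu}\Psi_\la(x).
\end{align*}
The $s_\mu$ are linearly independent, so the square matrix $C$ is
invertible. Thus $\Phi_\la$ and $\Psi_\la$ are symmetric, and we regard
them as symmetric functions of degree $r$. The second left side is
$\omega_{q^4,q^2}s_\mu$, whence $\Psi_\la=\omega_{q^4,q^2}\Phi_\la$.

The monomial function $m_\beta$ can occur in $\Phi_\la$ only if
$K_{2\la,2\beta}\ne0$, that is, if $\beta\le\la$. So $\Phi_\la$ is a
combination of the $P_\nu(q^4,q^2)$ with $\nu\le\la$. Likewise $m_\beta$
can occur in $\Psi_\la$ only if $K_{\la'\cup\la',\beta\cup\beta}\neq0$,
that is, if $\beta\le\la'$. By duality, $\Phi_\la$ is a combination of the
$P_\nu(q^4,q^2)$ with $\nu\ge\la$. Therefore $\Phi_\la$ is a multiple of
$P_\la(q^4,q^2)$. Since $R_{\la\la}=1$, the multiple is $1/C_{\la\la}$,
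and $R_{\la\mu}=C_{\la\mu}/C_{\la\la}\ge0$.
\end{proof}

\section{The conjecture of Beck, Frenkel and Jing}

The conjecture in \cite[Section 8]{BFJ} concerns the matrix that expands
the Macdonald polynomials of a sector in the dual canonical basis. It
asserts that this matrix is unitriangular with entries in $\N[q,q^{-1}]$.
Unitriangularity fixes the scaling of each polynomial. By \eqref{dualexp}
and Theorem \ref{identify}, the row belonging to $P_\la$ with
$\ell(\la)\le M$ is then the row $\hat\la$ of our matrix $A$. In degrees
at most $M$ there are no other rows.

\begin{thm}\label{conjecture}
The matrix $A$ is unitriangular in every weight space, and
$A_{\hat\la\hat\mu}$ is independent of $M\ge\ell(\la),\ell(\mu)$.
Moreover:
\begin{enumerate}
\item For $n=2$, every entry in a row $\hat\la$ is nonnegative at every
real $q>0$.
\item For $n=2$, the entry $1/[3]$ occurs in every sector $M\ge2$. So the
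conjecture is false as stated.
\item For $n\ge3$, every sector $M\ge3$ has an entry $A_{\hat\la\hat\mu}$
that is negative at every real $q>0$.
\end{enumerate}
\end{thm}

\begin{proof}
The first sentence and (1) follow from Theorems \ref{main}, \ref{schur}
and \ref{positive}. By \eqref{corner}, at $(\mq,\mt)=(q^{2n},q^{2n-2})$
$$R_{(1^2),(2)}=\frac1{[2n-1]},\qquad
R_{(1^3),(3)}=-\frac{[n-2]}{[2n-1][3n-2]}.$$
This gives (2) and (3).
\end{proof}

Two questions for $n=2$ are left open. The first is whether the rows of
$A$ not of the form $\hat\la$ are also nonnegative for $q>0$. The second
is whether positivity of coefficients is restored by clearing
denominators, that is, whether
\begin{equation}\label{haglund}
A_{\hat\la\hat\mu}\prod_{s\in\la}[2a(s)+l(s)+2]\in\N[q,q^{-1}].
\end{equation}
By Theorem \ref{schur} and duality, the left side is a power of $q$ times
the coefficient of $s_{\mu'}$ in $J_{\la'}(t,t^2)/(1-t)^{|\la|}$, where
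$t=q^2$ and $J$ is Macdonald's integral form. Haglund conjectured that the
Schur coefficients of $J_\nu(t,t^m)/(1-t)^{|\nu|}$ lie in $\N[t]$ for all
$m\in\N$; see \cite{Yo,Bh} for known cases. Thus \eqref{haglund} is
exactly the case $m=2$ of his conjecture. Theorem \ref{positive} shows
that the polynomials in that case are nonnegative on the whole positive
real axis, but it does not determine the signs of their coefficients.

\begin{thebibliography}{BCP}

\bibitem[ASY]{ASY} M. Ando, T. Suzuki and H.-F. Yamada, \emph{Combinatorics
for graded Cartan matrices of the Iwahori--Hecke algebra of type A},
arXiv:1005.1134.

\bibitem[Be]{Be} J. Beck, \emph{Convex bases of PBW type for quantum affine
algebras}, Comm. Math. Phys. \textbf{165} (1994), 193--199.

\bibitem[BCP]{BCP} J. Beck, V. Chari and A. Pressley, \emph{An algebraic
characterization of the affine canonical basis}, Duke Math. J. \textbf{99}
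(1999), 455--487.

\bibitem[BFJ]{BFJ} J. Beck, I. B. Frenkel and N. Jing, \emph{Canonical basis
and Macdonald polynomials}, Adv. Math. \textbf{140} (1998), 95--127. Our
references are to arXiv:math/9806151.

\bibitem[BG]{BG} N. Bergeron and A. M. Garsia, \emph{Zonal polynomials and
domino tableaux}, Discrete Math. \textbf{99} (1992), 3--15.

\bibitem[Bh]{Bh} A. Bhattacharya, \emph{Haglund's positivity conjecture for
multiplicity one pairs}, arXiv:2205.11802.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras},
Comm. Math. Phys. \textbf{142} (1991), 261--283.

\bibitem[CT]{CT} J. Chuang and K. M. Tan, \emph{Some canonical basis vectors
in the basic $\Un$--module}, J. Algebra \textbf{248} (2002), 765--779.

\bibitem[Da]{Da} I. Damiani, \emph{A basis of type
Poincar\'e--Birkhoff--Witt for the quantum algebra of $\widehat{sl}(2)$},
J. Algebra \textbf{161} (1993), 291--310.

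\bibitem[FJ]{FJ} I. B. Frenkel and N. Jing, \emph{Vertex representations of
quantum affine algebras}, Proc. Nat. Acad. Sci. USA \textbf{85} (1988),
9373--9377.

\bibitem[He]{He} J. He, \emph{A characteristic map for the symmetric space of
symplectic forms over a finite field}, arXiv:1906.05966.

\bibitem[JM]{JM} M. Jimbo and T. Miwa, \emph{Algebraic analysis of solvable
lattice models}, CBMS Regional Conf. Ser. in Math. 85, Amer. Math. Soc.,
1995.

\bibitem[Ka]{Ka} M. Kashiwara, \emph{On crystal bases of the $q$--analogue of
universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Hecke
algebras at roots of unity and crystal bases of quantum affine algebras},
Comm. Math. Phys. \textbf{181} (1996), 205--263.

\bibitem[LM]{LM} B. Leclerc and H. Miyachi, \emph{Some closed formulas for
canonical bases of Fock spaces}, Represent. Theory \textbf{6} (2002),
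290--312.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Na]{Na} K. Nagao, \emph{K--theory of quiver varieties, $q$--Fock
space and nonsymmetric Macdonald polynomials}, arXiv:0709.1767.

\bibitem[No]{No} M. Noumi, \emph{Macdonald's symmetric polynomials as zonal
spherical functions on some quantum homogeneous spaces}, Adv. Math.
\textbf{123} (1996), 16--77.

\bibitem[RV]{RV} E. M. Rains and M. J. Vazirani, \emph{Deformations of
permutation representations of Coxeter groups}, J. Algebraic Combin.
\textbf{37} (2013), 455--502.

\bibitem[Ug]{Ug} D. Uglov, \emph{Symmetric functions and the Yangian
decomposition of the Fock and basic modules of the affine Lie algebra
$\widehat{\mathfrak{sl}}_N$}, arXiv:q-alg/9705010.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{On the K--theory of the
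cyclic quiver variety}, Internat. Math. Res. Notices (1999), 1005--1028.

\bibitem[Yo]{Yo} M. Yoo, \emph{Schur coefficients of the integral form
Macdonald polynomials}, Tokyo J. Math. \textbf{38} (2015), 153--173.

\end{thebibliography}

\end{document}
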